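\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,indentfirst}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmq}[thm]{Remark}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Biext}{Biext}
\DeclareMathOperator{\Mor}{Mor}
\DeclareMathOperator{\Spl}{Spl}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\fppf}{\mathrm{fppf}}
\newcommand{\kpl}{\mathrm{kpl}}
\newcommand{\gm}{\mathbf{G}_{\mathrm{m}}}
\newcommand{\ga}{\mathbf{G}_{\mathrm{a}}}
\newcommand{\gmlog}{\mathbf{G}_{\mathrm{m,log}}}

\begin{document}

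\title{Log flat torsors, splittings and class invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite flat subgroup of the N\'eron model of an abelian variety.
Division of points by the corresponding dual isogeny produces $G^D$-torsors.
Gillibert showed that they extend across the places of bad reduction as log
flat torsors, and that the monodromy pairing decides which ones are fppf.
We give a short proof. The torsor is realised as the sheaf of splittings of an
extension of $G$ by the logarithmic multiplicative group, and a local
splitting is written down explicitly. We also recover Gillibert's two class
invariants.

\medskip
\begin{center}\textbf{R\'esum\'e}\end{center}

Nous donnons une preuve courte des th\'eor\`emes de Gillibert sur le
prolongement log plat des torseurs de division et sur leurs invariants de
classes. Elle consiste \`a scinder localement, par une formule explicite, une
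extension par le groupe multiplicatif logarithmique.
\end{abstract}


\section{Introduction}

Taylor's class-invariant homomorphism \cite{taylor} records the Galois
structure of the torsors that appear when points of an abelian scheme are
divided by an isogeny. At places of bad reduction these torsors may ramify,
and for this reason the constructions of \cite{gil1,gil2} require a condition
on component groups. In \cite{gil4}, Gillibert removed the condition by using
Kato's log flat topology. The purpose of this note is to give a simpler proof
of his two main results, Theorems \ref{th1} and \ref{th2} below, in their full
generality.

\subsection{Extending torsors}

Let $S$ be a connected Dedekind scheme, $U$ a dense open subset and $D$ its
complement. We give $S$ the log structure defined by $U$. Let $G$ be a
commutative finite flat $S$-group scheme, with Cartier dual $G^D$. Writing
kpl for the Kummer log flat topology, we have maps
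$$
H^1_{\fppf}(S,G^D)\subseteq H^1_{\kpl}(S,G^D)\longrightarrow H^1_{\fppf}(U,G^D).
$$

It is classical that the splittings of an extension of $G$ by $\gm$ form a
$G^D$-torsor \cite{wat}. We apply this idea to extensions by Kato's group
$\gmlog$, which has the same torsion as $\gm$. The extensions we need are
given locally by a cocycle $c$. Near a point of $D$ with uniformiser $\varpi$
we factor it as $c=u\,\varpi^{\partial h}$, where $u$ is a unit and $h$ is a
locally constant function $G\to\Q$. Locally for the fppf topology, $u$ is a
coboundary $\partial g$, and then
\begin{equation}\label{idea}
c=\partial(g\,\varpi^{h}).
\end{equation}
Thus the extension splits after adjoining a root of $\varpi$, and the root is
superfluous exactly when $h$ takes integer values (Proposition \ref{key}).

Separating a unit from a power of $\varpi$ is a familiar device. It is used by
Raynaud for $1$-motives \cite{ray}, and by Kato for finite log group schemes
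(see the account in \cite{wz}).

\subsection{Abelian varieties and isogenies}
\label{setting}

Let $\A$ and $\A^t$ be the N\'eron models over $S$ of an abelian variety and
of its dual, and take for $U$ the locus of good reduction. Let $\Phi$ and
$\Phi'$ be their groups of components. For each $s\in D$, Grothendieck's
monodromy pairing \cite[IX, 1.2]{sga7} is a bilinear map
$\langle\,,\rangle_s:\Phi_{\bar s}\times\Phi'_{\bar s}\to\Q/\Z$. We recall its
definition in paragraph \ref{last}.

Let $G\subseteq\A$ be a finite flat subgroup, and let $\phi:\A_U\to\B_U$ be
the quotient by $G_U$. The dual isogeny gives an exact sequence
$$
0\longrightarrow G^D_U\longrightarrow \B^t_U
\overset{\phi^t}{\longrightarrow}\A^t_U\longrightarrow 0,
$$
whose coboundary we denote by
$\Delta_U:\A^t(S)=\A^t(U)\to H^1_{\fppf}(U,G^D)$.

\begin{thm}[{\cite[Th\'eor\`eme 1.1]{gil4}}]
\label{th1}
\leavevmode
\begin{enumerate}
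\item[$(i)$] There is a homomorphism $\Delta:\A^t(S)\to H^1_{\kpl}(S,G^D)$
whose restriction to $U$ is $\Delta_U$.
\item[$(ii)$] Let $y\in\A^t(S)$. The class $\Delta(y)$ lies in
$H^1_{\fppf}(S,G^D)$ if and only if $\langle a,y\rangle_s=0$ for every
$s\in D$ and every $a$ in the image of $G(\bar s)\to\Phi_{\bar s}$.
\end{enumerate}
\end{thm}

The shortest earlier proof known to us is the variant indicated in a remark of
\cite[\S4.5]{gil4}. It has three steps. First, the Weil biextension is
prolonged to a log flat biextension of $(\A,\A^t)$ by $\gm$. This is the main
theorem of \cite{gil3}, and it uses Kato's logarithmic Hilbert 90 and his
computation of the sheaf $R^1\varepsilon_*\gm$ comparing the two topologies.
Second, the sheaf $\underline{\Ext}^1_{\kpl}(G,\gm)$ is shown to vanish, by
means of Kato's representability theorem for torsors. Third, an obstruction in
$R^1\varepsilon_*\gm$ is identified with the monodromy pairing. Mehidi
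\cite{meh} follows a similar route for torsors over curves.

We need none of these steps, nor the three theorems of Kato just mentioned.
Extensions by $\gmlog$ already occur in \cite[\S4.1]{gil3}, on the way to
extensions by $\gm$. Our observation is that one can stop there: both parts of
the theorem can then be read from \eqref{idea}, because $h$ modulo $\Z$ is the
monodromy pairing as Grothendieck defined it. The only theorem on the log flat
topology used for Theorem \ref{th1} is that $\gmlog$ and the representable
functors are sheaves.

\subsection{Galois structures}

Waterhouse \cite{wat} defined a homomorphism
$\pi:H^1_{\fppf}(S,G^D)\to\Pic(G)$. It has a module-theoretic description and
a cohomological one. For log flat torsors these lead to two different
invariants, called $cl$ and $\pi^{\log}$ in \cite{gil4}, which we construct in
paragraph \ref{invariants}.

\begin{thm}[{\cite[Th\'eor\`eme 1.2]{gil4}}]
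\label{th2}
The classical and logarithmic Galois structures of the torsors $\Delta(y)$
define, respectively, a map and a homomorphism
\begin{align*}
\psi^{cl}=cl\circ\Delta&:\A^t(S)\longrightarrow\Pic(G),\\
\psi^{\log}=\pi^{\log}\circ\Delta&:\A^t(S)\longrightarrow H^1_{\kpl}(G,\gm).
\end{align*}
On $\A^{t,0}(S)$, both agree with the homomorphism $\psi$ of \cite{gil1,gil2}.
\end{thm}

The main point here is that the algebra of a log flat torsor is an invertible
$\Oo_G$-module. In \cite{gil4} this is deduced, over more general bases, from
the theory of tame actions \cite{cept}. Over $S$ we exhibit this algebra
locally as a direct summand of the algebra of an fppf torsor.

Section \ref{two} fixes the logarithmic notation. Section \ref{three}
constructs the torsor of splittings. Section \ref{four} treats Galois
structures, and its last paragraph proves the two theorems. For Theorem
\ref{th1}, the reader may go directly from Section \ref{three} to paragraph
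\ref{last}.


\section{Log schemes and topologies}
\label{two}

\subsection{Definitions and notation}

Log schemes are fine and saturated, and fibre products are taken in that
category. Unless another log structure is specified, an $S$-scheme carries the
inverse image of the log structure of $S$. For $s\in D$, we write $\bar s$ for
the spectrum of an algebraic closure of $k(s)$, regarded as an $S$-scheme. All
groups and all extensions are commutative.

For a log scheme $T$, put $\gmlog(T)=\Gamma(T,M_T^{\rm gp})$. Every torsion
element $x$ of this group belongs to $\gm(T)$, since $x$ and $x^{-1}$ both lie
in $M_T$ by saturation.

A local equation $\varpi$ of a point $s\in D$ gives a chart
$\mathbb{N}\to M_S$ near $s$. So, for an $S$-scheme $X$, the stalk of
$M_X^{\rm gp}$ at a geometric point with strict local ring $\Oo$ is
$\Oo^*\times\varpi^{\Z}$ above $s$, and $\Oo^*$ above $U$. The exponent of
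$\varpi$ attaches to each $c\in\gmlog(X)$ a locally constant function
$$
v(c):X_D\longrightarrow\Z .
$$
It commutes with pull-back along morphisms of $S$-schemes, and $c$ is a unit
if and only if $v(c)=0$.

We say that $S$ is \emph{small} if $S=\Spec(R)$ and $D$ is a single point $s$,
whose ideal is generated by an element $\varpi$. In that case we put
$R_n=R[t]/(t^n-\varpi)$, and we let $S_n$ be $\Spec(R_n)$ with the log
structure generated by $t$. The relation $t^n=\varpi$ holds in $\gmlog(S_n)$.

\subsection{The log flat topology}

The coverings of the Kummer log flat topology, or log flat topology for short,
are the surjective families of Kummer log flat morphisms locally of finite
presentation \cite[Definition 2.3]{kato}. Strict fppf coverings and the
morphisms $S_n\to S$ are examples. Representable functors and $\gmlog$ are
sheaves for this topology \cite[Theorems 3.1 and 3.2]{kato}.

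We call a log flat $G^D$-torsor \emph{classical} if it has sections over a
strict fppf covering. Such a torsor is given by an fppf \v Cech cocycle, so it
is an fppf torsor with the inverse image log structure. The classical torsors
on $S$ form the subgroup $H^1_{\fppf}(S,G^D)$ of $H^1_{\kpl}(S,G^D)$. On $U$
the log structure is trivial, all coverings are fppf, and all torsors are
classical.

For a line bundle $L$ on an $S$-scheme, let $L^\times$ be the $\gm$-torsor of
its bases and $L^{\log}$ the induced $\gmlog$-torsor. These constructions
commute with pull-back and tensor product.

\begin{lem}
\label{sections}
Let $L$ be a line bundle on a smooth $S$-scheme $X$. Then restriction is a
bijection $\Gamma(X,L^{\log})\to\Gamma(X_U,L^\times)$.
\end{lem}

\begin{proof}
The question is local, so we may take $L$ trivial. We must see that
$M_X^{\rm gp}$ is the direct image of $\Oo^*_{X_U}$, which we check on stalks.
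Let $\Oo$ be a strict local ring of $X$ above $s\in D$. By smoothness $\Oo$
and $\Oo/\varpi$ are regular, so $\varpi$ is a prime element of the noetherian
domain $\Oo$. Hence $\Oo[1/\varpi]^*=\Oo^*\times\varpi^{\Z}$.
\end{proof}


\section{Torsors under a finite group scheme}
\label{three}

For a function $f$ on a commutative group we write
$\partial f(a,b)=f(a)f(b)f(a+b)^{-1}$. By a \emph{cocycle} we mean a function
$c$ of two variables such that
$$
c(a,b)=c(b,a),\qquad c(a,b)\,c(a+b,d)=c(b,d)\,c(a,b+d).
$$
For functions with values in $\Z$ or $\Q$ we use additive notation.

\subsection{Logarithmic extensions}
\label{logext}

Let $P$ be a commutative $S$-group scheme of finite type.

\begin{dfn}
A \emph{logarithmic extension} of $P$ is an exact sequence of abelian sheaves
$0\to\gmlog\to E\to P\to0$, together with a line bundle $L$ on $P$ and an
identification of the $\gmlog$-torsor $E\to P$ with $L^{\log}$.
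\end{dfn}

Logarithmic extensions can be pulled back along homomorphisms. They can also
be added, by taking the Baer sum and the tensor product of the line bundles.

We attach to $E$ a character at each $s\in D$. For every $a\in P(\bar s)$
choose a basis $\ell(a)$ of the fibre of $L$ at $a$, and define $c$ and $w$ by
\begin{equation}\label{cocycle}
\ell(a)\,\ell(b)=c(a,b)\,\ell(a+b),\qquad w(a,b)=v(c(a,b)).
\end{equation}
The integer $w(a,b)$ does not depend on the bases. Computing it with local
bases of $L$ shows that it is locally constant on
$P_{\bar s}\times P_{\bar s}$. So $w$ is a cocycle on the finite group
$\Gamma=\pi_0(P_{\bar s})$. There is a unique function
\begin{equation}\label{defh}
h:\Gamma\longrightarrow\Q\qquad\text{such that}\qquad\partial h=w.
\end{equation}
Indeed, summing the cocycle identity over $d$ shows that
$h(a)=|\Gamma|^{-1}\sum_d w(a,d)$ is a solution, and $\Hom(\Gamma,\Q)=0$.
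As $w$ has integer values, $h$ induces a homomorphism
$$
\chi_s(E)=h\bmod\Z\;:\;\Gamma\longrightarrow\Q/\Z .
$$
Since $h$ is unique, the formation of $\chi_s(E)$ commutes with pull-back
along homomorphisms $P'\to P$.

The next lemma is an elementary form of a construction of Grothendieck
\cite[VIII]{sga7}; compare \cite[Lemme 4.1.3]{gil3}.

\begin{lem}
\label{prolong}
Suppose that $P$ is smooth, and let $F$ be an extension of $P_U$ by $\gm$.
Then $F$ has a prolongation: a logarithmic extension $(E,L)$ of $P$ such that
$L^\times|_{P_U}=F$, compatibly with the group laws. Any two prolongations are
isomorphic as extensions of $P$ by $\gmlog$.
\end{lem}

\begin{proof}
The scheme $P$ is regular and noetherian. Taking the closure of a divisor, we
find a line bundle $L$ on $P$ with $L^\times|_{P_U}=F$. Let $m$ be the
addition of $P$. The product, the identity element and the inversion of $F$
are bases, above $U$, of the line bundles
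$$
m^*L\otimes p_1^*L^{-1}\otimes p_2^*L^{-1},\qquad 0^*L,\qquad L\otimes[-1]^*L
$$
on $P^2$, $S$ and $P$. By Lemma \ref{sections} they extend to operations on
$E=L^{\log}$. The axioms of a commutative group are equalities between
sections of torsors of the same kind on powers of $P$. They hold above $U$,
hence everywhere by the same lemma. The identity element identifies the kernel
of $E\to P$ with $\gmlog$.

If $(E',L')$ is another prolongation, the identity of $F$ is a basis of
$L'\otimes L^{-1}$ above $U$. It extends to an isomorphism of torsors
$E\to E'$, which respects the products because it does so above $U$.
\end{proof}

\subsection{The torsor of splittings}

Let $G$ be a commutative finite flat $S$-group scheme. The following lemma is
the cocycle form of a classical fact (\cite[Theorem 1]{wat},
\cite[VIII, 3.3.1]{sga7}). We include the proof by twisted group algebras.

\begin{lem}
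\label{units}
Suppose that $S=\Spec(R)$, and let $u\in\gm(G\times G)$ be a cocycle. There
are a finite faithfully flat $S$-scheme $S'$ and an element
$g\in\gm(G_{S'})$ such that $\partial g=u$.
\end{lem}

\begin{proof}
Let $H=\Oo(G)$, and let $R'$ be the dual $R$-module. A point $a$ of $G$ with
values in an $R$-algebra $C$ defines, by evaluation, an element
$[a]\in C\otimes R'$. Give $R'$ the product transposed from the map
$H\to H\otimes H$, $x\mapsto u\cdot m^*x$, so that
$$
[a]\,[b]=u(a,b)\,[a+b].
$$
Applied to universal points, the cocycle identities say that this product is
commutative and associative. They also give $u(a,0)=u(0,0)$, so
$u(0,0)^{-1}[0]$ is an identity element, and each $[a]$ is invertible (take
$b=-a$). The module $R'$ is locally free of positive finite rank. We take
$S'=\Spec(R')$ and $g=[\mathrm{id}_G]\in(H\otimes R')^*$.
\end{proof}

For a logarithmic extension $E$ of $G$, let $\Spl(E)$ be the sheaf whose
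sections over a log scheme $T$ are the homomorphisms $G_T\to E_T$ that split
$E_T\to G_T$.

\begin{prop}
\label{key}
The sheaf $\Spl(E)$ is a log flat $G^D$-torsor, whose class is additive in
$E$. It is classical if and only if $\chi_s(E)=0$ for all $s\in D$.
\end{prop}

\begin{proof}
Two splittings over $T$ differ by a homomorphism $G_T\to\gmlog$. As $G$ is
killed by an integer, such a homomorphism has values in $\gm$. Hence $G^D(T)$
acts simply transitively on $\Spl(E)(T)$ whenever this set is non-empty.

We now construct splittings locally. Fix $s\in S$; we may replace $S$ by an
affine \'etale neighbourhood of $s$. Since $G\times_S\Spec(\Oo_{S,s})$ is
semi-local, we may assume that $L$ has a basis $\ell$ on $G$. The first
formula of \eqref{cocycle} then defines a cocycle $c\in\gmlog(G\times G)$.
For $f\in\gmlog(G_T)$, the section $f^{-1}\ell$ is a splitting if and only if
\begin{equation}\label{split}
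\partial f=c .
\end{equation}
If $s\in U$, we may assume that $D$ is empty. Then $c$ is a unit, and Lemma
\ref{units} solves \eqref{split} over an fppf covering.

Suppose that $s\in D$, and let $\Gamma=\pi_0(G_{\bar s})=G(\bar s)$. Over the
strict henselisation of $S$ at $\bar s$, the finite schemes $G$ and
$G\times G$ are disjoint unions of local schemes, indexed by $\Gamma$ and
$\Gamma^2$. The indexing map is therefore a homomorphism from $G$ to the
constant group $\Gamma$. By finite presentation, this homomorphism is defined
over an \'etale neighbourhood of $\bar s$. So we may assume that it exists
over $S$, and that $S$ is small.

Through this homomorphism, the functions $w$ and $h$ of \eqref{cocycle} and
\eqref{defh} become locally constant functions on $G\times G$ and on $G$, and
still $\partial h=w$. The cocycle $u=c\,\varpi^{-w}$ satisfies $v(u)=0$ by the
definition of $w$, so it is a unit. Lemma \ref{units} gives $S'$ and $g$ with
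$\partial g=u$. Let $e$ be the order of $\chi_s(E)$, so that $eh$ has integer
values. Over the covering $T=S'\times_S S_e$, put
$$
f=g\,t^{eh}.\qquad\text{Then}\qquad
\partial f=u\,t^{ew}=u\,\varpi^{w}=c .
$$

This proves that $\Spl(E)$ is a torsor. If all the $\chi_s(E)$ vanish, then
$e=1$ at each point and all our coverings are strict fppf, so the torsor is
classical.

Conversely, suppose that it is classical, and let $s\in D$. An fppf covering
of $S$ has an $\bar s$-point, so $E$ splits over $\bar s$. Thus $c=\partial f$
on $G(\bar s)$, for some function $f:G(\bar s)\to\gmlog(\bar s)$. Applying $v$
gives $w=\partial(v\circ f)$. By uniqueness in \eqref{defh} we have
$h=v\circ f$, which has integer values. Hence $\chi_s(E)=0$.

Finally, the product of splittings is a bi-equivariant map
$\Spl(E)\times\Spl(E')\to\Spl(E+E')$, which gives additivity.
\end{proof}


\section{Galois structure of torsors}
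\label{four}

\subsection{Sections and functions of a torsor}

Let $Y$ be a log flat $G^D$-torsor on $S$. Its \emph{algebra} $\Oo_Y$ is the
Zariski sheaf $V\mapsto\Mor(Y_V,\ga)$ on $S$. If a log scheme represents $Y$,
this is the direct image of its structure sheaf, as in \cite{gil4}; we shall
not need representability. The action of $G^D$ makes $\Oo_Y$ a comodule over
$\Oo_{G^D}$, that is, a module over $\Oo_G$. For an fppf torsor over any base,
this module is well known to be invertible (see \cite{wat}).

In this paragraph we use one more basic property of coverings
\cite[Lemma 2.4, Proposition 2.7(2) with its proof, and the end of \S1]{kato}:
\begin{quote}
$(*)$ Suppose that $S$ is small. Let $T\to S$ be Kummer, log flat and locally
of finite presentation, with $T$ quasi-compact. Then, for some $n\geq1$, the
morphism $T\times_S S_n\to S_n$ is strict, flat and locally of finite
presentation. Its image is the inverse image of the image of $T$.
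\end{quote}

\begin{prop}
\label{algebra}
Let $Y$ be a log flat $G^D$-torsor on $S$.
\begin{enumerate}
\item[$(1)$] Every section of $Y$ over $U$ extends to $S$. In particular, the
restriction map $H^1_{\kpl}(S,G^D)\to H^1_{\fppf}(U,G^D)$ is injective.
\item[$(2)$] The $\Oo_G$-module $\Oo_Y$ is invertible.
\end{enumerate}
\end{prop}

\begin{proof}
Since $Y_U$ is classical, it suffices to work near each point of $D$, so we
assume that $S$ is small. In a covering that trivialises $Y$, choose an affine
open $T$ of one member whose image contains $s$. By $(*)$, the torsor
$Y_n=Y\times_S S_n$ is classical for some $n$. It is then represented by the
spectrum of a finite $R_n$-algebra $B$. The log scheme $S_n$ represents the
$n$-th roots of $\varpi$ in $\gmlog$, so it is a $\mu_n$-torsor over $S$, and
$S_n\times_S S_n=\mu_n\times S_n$.

$(1)$ A section over $U$ gives an $R_n$-algebra map $B\to R_n[1/t]$. The ring
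$R_n$ is integrally closed in $R_n[1/t]$, because $t$ is not a zero divisor
and $R_n/t$ is reduced. So this map has values in $R_n$, and defines an
element of $Y(S_n)$. Its two pull-backs to $\mu_n\times S_n$ are maps
$B\to R_n[z]/(z^n-1)$ that agree after inverting $t$. They are therefore
equal, and the section descends to $S$.

$(2)$ Since $Y_n\to Y$ is a $\mu_n$-torsor and $\ga$ is a sheaf, we have
$\Gamma(S,\Oo_Y)=B^{\mu_n}$. This is the part of degree zero for the
$\Z/n\Z$-grading of $B$ defined by the action. The same description holds on
every affine open subset of $S$, so $\Oo_Y$ is quasi-coherent. The actions of
$\mu_n$ and $G^D$ commute, so $B^{\mu_n}$ is a direct summand of $B$ as an
$\Oo(G)$-module. Now $B$ is invertible over $\Oo(G)\otimes_R R_n$, which is
free of rank $n$ over $\Oo(G)$. Hence $B^{\mu_n}$ is a finite projective
$\Oo(G)$-module. Its rank is one on $G_U$, and $G_U$ is dense in $G$ by
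flatness.
\end{proof}

\subsection{Classical and logarithmic Galois structure}
\label{invariants}

We recall the two descriptions of Waterhouse's homomorphism \cite{wat}. For an
fppf torsor $Y$, the class $\pi(Y)$ is that of
$\Oo_Y\otimes_{\Oo_G}\Oo_{G^D}^{-1}$. It is also the image of $Y$ under
\begin{equation}\label{edge}
H^1(S,G^D)\longrightarrow\Ext^1(G,\gm)\longrightarrow H^1(G,\gm).
\end{equation}
Here the first arrow twists the trivial extension, whose sheaf of
automorphisms is $G^D$, and the second forgets the group law.

\begin{dfn}[{\cite[\S\S4.2 and 4.4]{gil4}}]
For a log flat $G^D$-torsor $Y$, let $cl(Y)\in\Pic(G)$ be the class of
$\Oo_Y\otimes_{\Oo_G}\Oo_{G^D}^{-1}$. Let
$\pi^{\log}:H^1_{\kpl}(S,G^D)\to H^1_{\kpl}(G,\gm)$ be the composite
\eqref{edge}, formed in the log flat topology.
\end{dfn}

The map $cl$ is well defined by Proposition \ref{algebra}(2), and the arrows
of \eqref{edge} are homomorphisms in any topology. On classical torsors both
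invariants equal $\pi$. For $cl$ this is the definition. For $\pi^{\log}$ it
holds because the twist is performed with the same \v Cech cocycle in both
topologies.

\subsection{Abelian varieties and class invariants}
\label{last}

We return to the notation of paragraph \ref{setting}, and begin by recalling
two classical constructions.

The first is duality for abelian schemes (see \cite[VIII, \S3]{sga7}). Let $W$
be the Weil biextension of $(\A_U,\A^t_U)$ by $\gm$. For a $U$-scheme $T$ and
$y\in\A^t(T)$, let $F_y$ be the restriction of $W$ to $\A_T\times\{y\}$. Then
$y\mapsto F_y$ is an isomorphism $\A^t(T)\simeq\Ext^1(\A_T,\gm)$, and these
extensions have no non-trivial automorphisms. The same holds for $\B_U$, and
$\phi^t$ is pull-back along $\phi$. For $y\in\A^t(S)$, we let $(E_y,L)$ be a
prolongation of $F_y$ to $\A$, as in Lemma \ref{prolong}.

The second is the monodromy pairing (\cite[VIII, \S7 and IX, 1.2]{sga7}; see
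also \cite{bosch,bl}). Localise at $s\in D$, let $j$ and $i$ be the inclusions
of the generic and closed points, and work with sheaves on smooth schemes.
Then $j_*W$ is a biextension of $(\A,\A^t)$ by $j_*\gm$. Its push-out by the
valuation $v:j_*\gm\to i_*\Z$ comes, over $\bar s$, from a unique element of
$$
\Biext^1(\Phi_{\bar s},\Phi'_{\bar s};\Z)
=\Hom\bigl(\Phi'_{\bar s},\Ext^1(\Phi_{\bar s},\Z)\bigr)
=\Hom\bigl(\Phi'_{\bar s},\Hom(\Phi_{\bar s},\Q/\Z)\bigr).
$$
This element is the pairing, up to a sign convention that plays no role here.

Fix the second variable at $y$. The definition says that
$\langle-,y\rangle_s$ classifies the extension of $\Phi_{\bar s}$ by $\Z$ from
which $v_*j_*F_y$ comes. By Lemma \ref{sections}, $j_*F_y$ is the restriction
of $E_y$ to smooth schemes. All local bases of $L$ have the same image in the
push-out by $v$, and this image is a section whose cocycle is the function $w$
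of \eqref{cocycle}. Since $w=\partial h$, the extension defined by $w$ is the
pull-back of $0\to\Z\to\Q\to\Q/\Z\to0$ along $h\bmod\Z$. Therefore
\begin{equation}\label{mono}
\chi_s(E_y)=\pm\langle-,y\rangle_s .
\end{equation}

\begin{proof}[Proof of Theorem \ref{th1}]
Using Proposition \ref{key}, define
$$
\Delta(y)=\bigl[\Spl(E_y|_G)\bigr]\in H^1_{\kpl}(S,G^D).
$$
By Lemma \ref{prolong}, this class does not depend on the prolongation chosen.
Since $E_y+E_{y'}$ is a prolongation of $F_{y+y'}$, the map $\Delta$ is a
homomorphism.

Over $U$, the torsor $\Delta(y)$ is that of the splittings of $F_y|_{G_U}$,
while $\Delta_U(y)$ is the fibre $(\phi^t)^{-1}(y)$. A point $z$ of this fibre
gives a unique isomorphism $F_y\simeq\phi^*F_z$, and $\phi^*F_z$ is
canonically split over $\ker\phi=G_U$. So $z$ determines a splitting of
$F_y|_{G_U}$. This construction is additive in $(y,z)$, and for $y=0$ it is
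the standard identification of $\ker\phi^t$ with $G_U^D$. It is therefore a
morphism of torsors, hence an isomorphism. (With the opposite sign convention
for that identification, replace $\Delta$ by $-\Delta$.) This proves $(i)$.

By Proposition \ref{key}, $\Delta(y)$ is classical if and only if
$\chi_s(E_y|_G)=0$ for all $s\in D$. Since $\chi_s$ commutes with pull-back,
\eqref{mono} shows that this character is the composite of
$G(\bar s)\to\Phi_{\bar s}$ with $\pm\langle-,y\rangle_s$. This proves $(ii)$.
\end{proof}

\begin{rmq}
\label{unique}
By Proposition \ref{algebra}(1), $\Delta(y)$ is the only log flat class that
restricts to $\Delta_U(y)$. In particular, $\Delta$ is the homomorphism
constructed in \cite{gil4}. It also follows that the condition in $(ii)$ is
necessary and sufficient for $\Delta_U(y)$ to extend to an fppf $G^D$-torsor
on $S$.
\end{rmq}

\begin{proof}[Proof of Theorem \ref{th2}]
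Theorem \ref{th1} and paragraph \ref{invariants} provide the map
$cl\circ\Delta$ and the homomorphism $\pi^{\log}\circ\Delta$. Let
$y\in\A^{t,0}(S)$. By its definition in \cite{gil1,gil2}, $\psi(y)$ is the
image under $\pi$ of an fppf torsor on $S$ that extends $\Delta_U(y)$. That
torsor is $\Delta(y)$, by Remark \ref{unique}. As $cl$ and $\pi^{\log}$ equal
$\pi$ on classical torsors, we obtain $\psi^{cl}(y)=\psi^{\log}(y)=\psi(y)$.
\end{proof}


\end{document}
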